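\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\def\Bx{\hfill{$\Box$}\medskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\bf INCREASING PATTERNS IN PERMUTATIONS AND THEIR SQUARES}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}{\footnotesize \noindent
Let $a_n(k)$ be the number of permutations $\pi$ of $\{1,2,\dots,n\}$ such
that both $\pi$ and $\pi^2$ avoid the pattern $12\cdots(k+1)$, and let
$o_n^r(k)$ be the number of permutations of $\{1,2,\dots,n\}$ which avoid
this pattern and have order dividing $r$. B\'ona and Smith showed that
$a_n(k)=0$ for $n>k^3$, and Burcroff and Defant placed $a_{k^3}(k)$ between
$k^{(1/2+o(1))k^3}$ and $k^{(2+o(1))k^3}$. We show that
$a_{k^3}(k)=k^{(1+o(1))k^3}$ and, more generally, that
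$a_n(k)=(k^4/n)^n(\log k)^{O(n)}$ for $k^2\leq n\leq k^3$. We also show, for
fixed $r$ and large $k$, that $o_n^r(k)^{1/n}$ has order $k^{2-2/r}$ if $r$ is
even and $n\geq k^2$, and order $k^2/n^{1/r}$ if $r\geq3$ is odd and
$k^2\leq n\leq k^r$.}
\end{abstract}

\section{Introduction}

For a permutation $\pi\in S_n$, let $L(\pi)$ be the length of a longest
increasing subsequence of $\pi(1)\pi(2)\cdots\pi(n)$. Thus $\pi$ {\it avoids}
the pattern $12\cdots(k+1)$ exactly when $L(\pi)\leq k$. In [BS], B\'ona and
Smith began the study of permutations which {\it strongly avoid} a pattern,
meaning that both $\pi$ and $\pi^2$ avoid it. For example, $231$ strongly
avoids $123$ since its square is $312$, whereas $321$ does not since its
square is $123$.

We will be concerned with the numbers
\begin{align*}
a_n(k)&=|\{\pi\in S_n: L(\pi)\leq k,\ L(\pi^2)\leq k\}|,\\
o_n^r(k)&=|\{\pi\in S_n: L(\pi)\leq k,\ \pi^r=\mathrm{id}\}|.
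\end{align*}
The two are related. If $\pi^3=\mathrm{id}$ then $\pi^2=\pi^{-1}$, and
$L(\pi^{-1})=L(\pi)$, so that $a_n(k)\geq o_n^3(k)$.

The earlier results closest to ours are the following three theorems. For
exact enumerations involving patterns of length three, see [BS], [BD], [AG],
and [AG2].

\begin{thm} (Regev, [R]) For fixed $k$, the number of involutions avoiding
$12\cdots(k+1)$ satisfies $\lim_{n\to\infty}o_n^2(k)^{1/n}=k$.
\end{thm}

\begin{thm} (B\'ona and Smith, [BS]) If $n>k^3$, then $a_n(k)=0$.
\end{thm}

B\'ona and Smith conjectured that the length $k^3$ is attained. This was
proved in [BD] by means of the Robinson--Schensted correspondence.

\begin{thm} (Burcroff and Defant, [BD]) For every $k$ we have
$a_{k^3}(k)>0$. Moreover,
$$
k^{k^3/2+O(k^3/\log k)}\leq a_{k^3}(k)\leq k^{2k^3+O(k^3/\log k)}.
$$
\end{thm}

The upper bound in Theorem 1.3 is, to leading order, the bound $k^{2n}$ for
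all permutations with $L(\pi)\leq k$. So the theorem leaves open the leading
constant in the exponent, and even whether the condition on $\pi^2$ affects
it. We show that the constant is $1$, which requires improving both bounds.
We also find the asymptotic value of $\log a_n(k)$ at all shorter lengths.

In Section 2 we estimate $o_n^r(k)$ to within a factor $C^n$. In Section 3 we
use the construction from Section 2, together with a separate encoding
argument, to estimate $a_n(k)$ to within a factor $(C\log^3k)^n$.

\medskip
{\it Notation.} We write $[n]=\{1,2,\dots,n\}$. The quantity $L(f)$ is defined
as above for any bijection $f$ between two finite sets of integers. The
letters $c$ and $C$ denote positive constants which depend only on $r$ and may
change from one formula to the next. In Section 3 they are absolute.

\section{Permutations of Given Order Avoiding an Increasing Pattern}

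We will use four elementary facts. The first is the usual encoding of
permutations avoiding a monotone pattern (see [B]). The division into short
intervals in the fourth is familiar from work on the Stanley--Wilf conjecture
(see [MT] and [F]).

\begin{enumerate}
\item A {\it layering} of a bijection $f$ is a map $\lambda$ from its domain
to $[k]$ such that $f$ is decreasing on each {\it layer} $\lambda^{-1}(a)$. If
$L(f)\leq k$, then $f$ has a layering: let $\lambda(x)$ be the length of a
longest increasing subsequence ending at $x$. The maps $\lambda$ and
$\lambda\circ f^{-1}$ determine $f$, so at most $k^{2m}$ bijections between
two given $m$-sets have $L(f)\leq k$.

\item If nonnegative integers $n_1,\dots,n_q$ have sum $n$, then the
multinomial theorem gives $\prod n_i!\geq n!/q^n\geq(n/(eq))^n$.

\item Let $f$ be a uniformly random bijection between two $m$-sets, where
$m\leq s$ and $s\geq1$. Then $L(f)\geq6r\sqrt s$ with probability at most
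$1/(4r)$. Indeed, with $j=\lceil6r\sqrt s\,\rceil$, this probability is at most
$\binom mj/j!\leq(e^2s/j^2)^j\leq e^2/(36r^2)$.

\item Let $n\geq k$. Divide $[n]$ into $\lceil n/k\rceil\leq2n/k$
{\it windows} of $k$ consecutive integers, the last of which may be shorter.
Suppose that each element of $[n]$ has one of $qk$ labels. The {\it profile}
of the labeling records how often each label occurs in each window. It has at
most $2qn$ entries, with sum $n$, so there are at most $2^{(2q+1)n}$ profiles.
The profile determines the window of the $j^{\mathrm{th}}$ smallest, and of
the $j^{\mathrm{th}}$ largest, element with a given label.
\end{enumerate}

We begin with even $r$, which is the simpler case.

\begin{thm} Let $r\geq2$ be even. For $n\geq k^2$,
$$
\left(c\,k^{2-2/r}\right)^n\leq o_n^r(k)\leq\left(C\,k^{2-2/r}\right)^n.
$$
\end{thm}

\noindent{\it Proof.} A permutation with $\pi^r=\mathrm{id}$ has at least
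$n/r$ cycles. Delete one pair $(x,\pi(x))$ from each cycle. What remains is a
bijection between two subsets of $[n]$ of size at most $n(1-1/r)$, and it
determines $\pi$. Fact 1 now gives $o_n^r(k)\leq4^nk^{2n(1-1/r)}$.

For the lower bound, let $s=\lfloor k^2/(9r^4)\rfloor$. If $s=0$, then $k$ is
bounded and the decreasing permutation suffices. Otherwise let
$N=\lfloor n/r\rfloor$, so that $N\geq s$, and write $N=m_1+\dots+m_q$ with
$1\leq m_i\leq s$ and $q\leq2N/s$. Cut $[n]$, from left to right, into
intervals
$$
A_1,\dots,A_q,\ M,\ B_q,\dots,B_1,
$$
where $|A_i|=|B_i|=rm_i/2$. Let $\pi$ reverse $M$. Cut each of $A_i$ and
$B_i$ into $r/2$ intervals of size $m_i$, and fix a cyclic list of these $r$
intervals which alternates between $A_i$ and $B_i$. Let $\pi$ map each interval
in the list onto the next, using $r$ bijections whose composite is the identity.

There are $(m_i!)^{r-1}$ such $r$-tuples, and each member of a uniformly
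random one is a uniformly random bijection. By Fact 3, in at least half of the
$r$-tuples every member has $L<6r\sqrt s$. We use only these. An increasing
subsequence of $\pi$ lies within a single $A_i$, a single $B_i$, or $M$, so
$L(\pi)\leq3r^2\sqrt s\leq k$. By Fact 2,
$$
o_n^r(k)\geq2^{-n}\Big(\prod_im_i!\Big)^{r-1}
\geq2^{-n}\Big(\frac s{2e}\Big)^{N(r-1)}.
$$
Since $N(r-1)\geq n(1-1/r)-r$, $s^r\leq2^{rn}$, and $s\geq k^2/(18r^4)$, the
lower bound follows.
\Bx

For the rest of this section, $r\geq3$ is odd. Our permutations will come
from the cyclic shift
$$
\sigma(w_1w_2\cdots w_r)=w_2\cdots w_rw_1
$$
on the set $[h]^r$ of words. Turning a shift into a permutation by ordering
the words is the idea behind the Gessel--Reutenauer bijection [GR]; versions in
which the shift reverses the order appear in [S] and [AE]. Those orders are
lexicographic or alternating lexicographic. We need instead an order with
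many ties, each of which may be broken freely.

\begin{lem} The set $[h]^r$ can be partitioned into at most $(2h)^{r-1}$
linearly ordered classes with the following properties, where $\bar w$ denotes
the class of $w$.
\begin{enumerate}
\item[(a)] If $v\neq w$ and $v_1=w_1$, then $\bar v\neq\bar w$, and
$\bar v<\bar w$ if and only if $\overline{\sigma v}>\overline{\sigma w}$.
\item[(b)] The word $w$ is determined by $\bar w$ and $\overline{\sigma w}$.
\end{enumerate}
\end{lem}

\noindent{\it Proof.} Let $p_w(\xi)=\sum_{j=1}^rw_j(-\xi)^{j-1}$, and call
$$
\big(p_w(1),\,p_w'(1),\,\dots,\,p_w^{(r-2)}(1)\big)
$$
the {\it key} of $w$. Words with equal keys form a class, and the classes are
ordered lexicographically by their keys. We have $\bar v=\bar w$ exactly when
$p_v-p_w$ is a constant multiple of $(1-\xi)^{r-1}$. Viewing words as vectors,
this says that $v-w$ is an integer multiple of
$$
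\beta=\left(\tbinom{r-1}{0},\tbinom{r-1}{1},\dots,\tbinom{r-1}{r-1}\right).
$$
Each class contains a word $w$ with $w-\beta\notin[h]^r$, that is, with
$w_j\leq\beta_j$ for some $j$. Hence there are at most
$\sum_j\beta_jh^{r-1}=(2h)^{r-1}$ classes.

Suppose that $v\neq w$ and $v_1=w_1$. Since $\beta_1=1$, we have
$\bar v\neq\bar w$. Also,
$$
p_v(\xi)-p_w(\xi)=-\xi\,\big(p_{\sigma v}(\xi)-p_{\sigma w}(\xi)\big).
$$
Thus $p_v-p_w$ and $p_{\sigma v}-p_{\sigma w}$ vanish to the same order at
$1$, and their first nonzero Taylor coefficients there have opposite signs.
This proves (a).

For (b), suppose that $v-w=i\beta$ and $\sigma v-\sigma w=j\beta$. Then
$i\,\sigma\beta=j\beta$, and summing the entries gives $i=j$. Since $r\geq3$,
we have $\sigma\beta\neq\beta$, so $i=0$.
\Bx

\begin{thm} Let $r\geq3$ be odd and let $k\geq1$. The largest $n$ for which
$o_n^r(k)>0$ is $k^r$.
\end{thm}

\noindent{\it Proof.} Let $\pi^r=\mathrm{id}$ and let $\lambda$ be a layering
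of $\pi$. Call
$$
\lambda(x)\,\lambda(\pi(x))\cdots\lambda(\pi^{r-1}(x))
$$
the {\it itinerary} of $x$. If two distinct points had the same itinerary,
then each of $r$ successive applications of $\pi$ would reverse their order.
This is impossible, since $r$ is odd and $\pi^r=\mathrm{id}$. Hence $n\leq k^r$.

Conversely, list $[k]^r$ class by class, in any order within each class. This
identifies $\sigma$ with a permutation of $[k^r]$ whose $r^{\mathrm{th}}$
power is the identity. By Lemma 2.2(a), the map $w\mapsto w_1$ is a layering.
\Bx

To illustrate, let $r=3$ and $k=2$. The key of $w$ is
$(w_1-w_2+w_3,\,2w_3-w_2)$, and we obtain the following table.
$$
\begin{array}{c|cccccccc}
x&1&2&3&4&5&6&7&8\\ \hline
w&121&221&111&122&211&222&112&212\\
\mathrm{key}&(0,0)&(1,0)&(1,1)&(1,2)&(2,1)&(2,2)&(2,3)&(3,3)\\
\pi(x)&5&8&3&2&7&6&1&4
\end{array}
$$
Both $\pi=58327614$ and $\pi^2=74381652$ avoid $123$. Here there are no ties,
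but for large $k$ the average class has at least $k/4$ members.

To reach other lengths, we will replace each word by a set of points. The next
lemma chooses the sizes of these sets. We call an orbit of $\sigma$ {\it full}
if it has $r$ elements.

\begin{lem} Let $k\geq r-1$ and $k^2\leq n\leq k^r$. There are positive
integers $h,s$ and a function $m:[h]^r\to\{0,1,\dots,s\}$ such that
\begin{enumerate}
\item[(a)] $m$ is constant on orbits, $m\leq1$ on orbits which are not full,
and $\sum_wm(w)=n$;
\item[(b)] either $6rh\sqrt s\leq k$, or $s=1$ and $h\leq k$;
\item[(c)] $sh^r\leq r^rn$ and $h^{r-2}\leq Cn/k^2$.
\end{enumerate}
\end{lem}

\noindent{\it Proof.} Let $H=\lceil144r^2(n/k^2)^{1/(r-2)}\rceil$, so that
$$
144r^2\,n/k^2\leq H^{r-2}\leq(288r^2)^{r-2}\,n/k^2.
$$

First suppose that $H^r\leq2n$. Take $h=H$ and $s=\lceil2n/h^r\rceil$. Then
$2n\leq sh^r\leq4n$ and $(6rh\sqrt s)^2\leq144r^2n/h^{r-2}\leq k^2$, which
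gives (b) and (c). A word outside the full orbits has period at most $r/3$, so
there are at most $2h^{r/3}\leq h^r/2$ such words. Hence we may put total
weight $r\lfloor n/r\rfloor$ on the full orbits. The remaining weight is at
most $r-1\leq h$, and we put it on distinct constant words.

Next suppose that $H^r>2n$. Take $s=1$ and
$h=\max(r-1,\lceil n^{1/r}\rceil)$. Then $h\leq k$, $h\leq H$, and
$h\leq rn^{1/r}$, which gives (b) and (c). Give weight $1$ to the orbits of
nonconstant words, one orbit at a time, for as long as the total stays at most
$n$. If we use all of these orbits, the remaining weight is at most $h$, since
$n\leq h^r$. Otherwise it is at most $r-1\leq h$. Again we put it on distinct
constant words.
\Bx

\begin{thm} Let $r\geq3$ be odd. For $k\geq r-1$ and $k^2\leq n\leq k^r$,
$$
\left(\frac{c\,k^2}{n^{1/r}}\right)^n\leq o_n^r(k)\leq
\left(\frac{C\,k^2}{n^{1/r}}\right)^n.
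$$
\end{thm}

\noindent{\it Proof.} We start with the lower bound. Take $h,s,m$ from Lemma
2.4. For a class $K$, let $n_K=\sum_{w\in K}m(w)$. Cut $[n]$ into consecutive
intervals of sizes $n_K$, in the order of the classes. We construct $\pi$ in
two steps.

\begin{enumerate}
\item[I.] Partition the interval of each class $K$ into sets $X_w$, $w\in K$,
with $|X_w|=m(w)$.
\item[II.] For each $w$ choose a bijection $f_w:X_w\to X_{\sigma w}$, and let
$\pi$ agree with $f_w$ on $X_w$.
\end{enumerate}

If $x\in X_w$, then $x$ and $\pi(x)$ reveal $\bar w$ and
$\overline{\sigma w}$, and hence $w$ by Lemma 2.2(b). So different choices
give different permutations. Step I can be done in
$\prod_Kn_K!\big/\prod_wm(w)!$ ways, and Fact 2 gives
\begin{equation}\label{classes}
\prod_Kn_K!\geq\left(\frac n{e(2h)^{r-1}}\right)^n.
\end{equation}

Call a bijection $f$ {\it good} if $L(f)\leq k/h$. By Lemma 2.4(b) and Fact 3,
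a uniformly random bijection between sets of size at most $s$ is good with
probability at least $1-1/(4r)$, and a bijection between sets of size at most
$1$ is always good. By Lemma 2.2(a), for each letter $a$ an increasing
subsequence of $\pi$ meets at most one $X_w$ with $w_1=a$. Hence
$L(\pi)\leq k$ whenever every $f_w$ is good.

On a full orbit on which $m$ has the value $j$, there are $(j!)^{r-1}$ choices
in Step II for which the composite around the orbit is the identity. As in the
proof of Theorem 2.1, at least half of these consist of good bijections. On the
other orbits there is a single choice, and $\pi^r$ is the identity there.
The product of the numbers $j!$ over the full orbits is at most $s^{n/r}$, and
at most $n$ orbits have positive weight. Using (\ref{classes}) and Lemma 2.4(c),
we get
$$
o_n^r(k)\geq\frac{\prod_Kn_K!}{2^ns^{n/r}}
\geq\left(\frac{c\,n}{h^{r-2}(sh^r)^{1/r}}\right)^n
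\geq\left(\frac{c\,k^2}{n^{1/r}}\right)^n.
$$

We turn to the upper bound. Choose a layering $\lambda$ for each permutation
$\pi$ being counted, and fix the profiles of $\lambda$ and
$\lambda\circ\pi^{-1}$; there are at most $2^{6n}$ possibilities. Since $\pi$
reverses the order of each layer, these profiles determine, for every $a$, the
set
$$
E_a=\{(\mbox{window of }x,\ \mbox{window of }\pi(x)):\lambda(x)=a\}.
$$
If $(u,v),(u',v')\in E_a$ and $u<u'$, then $v\geq v'$.

A {\it route} for a word $w$ of odd length $d$ is a sequence of windows
$u_1,\dots,u_d$ with $(u_j,u_{j+1})\in E_{w_j}$ for all $j$, where
$u_{d+1}=u_1$. Any two routes for $w$ agree in some coordinate, for otherwise
the signs of their differences would alternate around a cycle of odd length.
For each word which has a route, fix one and call it the {\it standard route}.

Read the layers along each cycle of $\pi$, starting at its least point. This
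gives a word whose length divides $r$, and different cycles give different
words because itineraries are distinct. The windows visited by the cycle form
a route for its word. Choose a point of the cycle at which this route agrees
with the standard route, and call it the {\it base} of the cycle. Let
$\delta(x)\in\{0,\dots,r-1\}$ be the number of steps to $x$ from the base of
its cycle. We record the following data:
\begin{enumerate}
\item[(i)] the set of words;
\item[(ii)] the place of the base in each word (at most $2^n$ possibilities);
\item[(iii)] for each place in each word, the position of the corresponding
point within its window (at most $k^n$ possibilities);
\item[(iv)] the profile of the labeling $(\lambda,\delta)\circ\pi^{-1}$ (at
most $2^{(2r+1)n}$ possibilities).
\end{enumerate}

These data determine the point at each place of each word, and hence $\pi$.
Indeed, the standard routes give the windows of the bases, and (iii) then gives
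the bases. Suppose that the points with $\delta=i$ have been found. The map
$\pi$ is decreasing on the points with $(\lambda,\delta)=(a,i)$, so (iv) gives
the window of the image of each of them, and (iii) gives the image itself.
This finds the points with $\delta=i+1$.

It remains to count the possibilities for (i). If there are $q_d$ words of
length $d$, then $\sum dq_d=n$, and $q=\sum q_d$ lies between $n/r$ and $n$.
So the number of possibilities is at most
$$
\sum_{(q_d)}\prod_{d\mid r}\frac{k^{dq_d}}{q_d!}
\leq k^n\sum_{q=\lceil n/r\rceil}^{n}\frac{r^q}{q!}
\leq\left(\frac{Ck}{n^{1/r}}\right)^n.
$$
Multiplying the bounds completes the proof.
\Bx

\section{Permutations Strongly Avoiding an Increasing Pattern}

For $n=k^3$, Theorem 2.5 with $r=3$ already gives $a_n(k)\geq(ck)^n$. For
smaller $n$ we do better by dropping the requirement that $\pi^3=\mathrm{id}$.

\begin{thm} For $k\geq2$ and $k^2\leq n\leq k^3$,
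$$
a_n(k)\geq\left(\frac{c\,k^4}{n}\right)^n.
$$
\end{thm}

\noindent{\it Proof.} Carry out Steps I and II from the proof of Theorem 2.5
with $r=3$, now choosing the bijections $f_w$ independently. The permutation
$\pi^2$ maps $X_{\sigma w}$ onto $X_w$. By Lemma 2.2(a), for each letter $a$ an
increasing subsequence of $\pi^2$ meets at most one $X_{\sigma w}$ with
$w_1=a$. Hence $L(\pi)\leq k$ and $L(\pi^2)\leq k$ provided that every $f_w$
and every $f_{\sigma w}\circ f_w$ is good.

On a full orbit these are six conditions, each concerning a uniformly random
bijection and each failing with probability at most $1/12$. On the other
orbits they always hold. Lemma 2.4(c) gives $h\leq Cn/k^2$, so by
(\ref{classes}),
$$
a_n(k)\geq2^{-n}\prod_Kn_K!\geq\left(\frac n{8eh^2}\right)^n
\geq\left(\frac{c\,k^4}n\right)^n.
$$
\Bx

The upper bound requires some definitions. Let $k\geq2$ and
$k^2\leq n\leq k^3$, and put $t=\lceil\log_2k\rceil$. For each $\pi$ counted by
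$a_n(k)$, fix a layering $\lambda$ of $\pi$ and a layering $\mu$ of $\pi^2$.

An {\it arc} of $\pi$ is a pair $(x,\pi(x))$. It has {\it tail} $x$,
{\it head} $\pi(x)$, and layer $\lambda(x)$. List the arcs in layer $a$ as
$(x_1,y_1),(x_2,y_2),\dots$, with $x_1<x_2<\cdots$ and $y_1>y_2>\cdots$. The
arc $(x_j,y_j)$ has {\it name} $(a,j)$, and it is {\it marked} if $t$ divides
$j$. The names $(a,j)$ with $(i-1)t<j\leq it$ form a {\it group}, whose
{\it tail interval} and {\it head interval} are
$$
\big(x_{(i-1)t},\,x_{it}\big]\qquad\mbox{and}\qquad
\big[y_{it},\,y_{(i-1)t}\big).
$$
Here $x_0=0$ and $y_0=n+1$, and we take $x_{it}=n$ and $y_{it}=1$ if the layer
has fewer than $it$ arcs. Within a layer, the tail intervals of successive
groups are disjoint and move to the right, while the head intervals are
disjoint and move to the left. We make the same definitions for $\pi^2$, using
$\mu$.

The {\it sketch} of $\pi$ lists, for both $\pi$ and $\pi^2$, the names of all
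arcs, the windows containing the tail and head of each named arc, and the exact
tail and head of each marked arc. The names and windows are determined by four
profiles. The marked arcs are determined by four subsets of $[n]$, each of size
at most $n/t$ and labeled by layers. Since $k^{1/t}\leq2$, the number of
sketches is at most
\begin{equation}\label{sketches}
(2^{3n})^4\,(2^nk^{n/t})^4\leq2^{20n}.
\end{equation}
Note that the sketch determines all tail intervals and head intervals.

The {\it triangle} at $x$ has as its first, second, and third {\it sides} the
arcs
$$
(x,\pi(x)),\qquad(\pi(x),\pi^2(x)),\qquad(x,\pi^2(x)),
$$
the last being an arc of $\pi^2$. Its {\it type} is the triple of their
layers, $(\lambda(x),\lambda(\pi(x)),\mu(x))\in[k]^3$. Two triangles of $\pi$
cannot have the same type, since $\pi^2$ would then be both increasing and
decreasing on a pair of points. This is the reason for Theorem 1.2. The next
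lemma applies the same reasoning to two different permutations.

\begin{lem} Suppose that $\pi$ and $\tilde\pi$ have the same sketch, and that
a triangle of $\pi$ and a triangle of $\tilde\pi$ have the same type. Then, for
some $i\in\{1,2,3\}$, the names of their $i^{\mathrm{th}}$ sides lie in the
same group.
\end{lem}

\noindent{\it Proof.} Let the triangles have points $x,y,z$ and
$\tilde x,\tilde y,\tilde z$, and suppose that the groups differ for all three
sides. From the first sides we get, without loss of generality, $x<\tilde x$
and $y>\tilde y$. The second sides then give $z<\tilde z$, while the third
sides give $z>\tilde z$, a contradiction.
\Bx

\begin{thm} For $k\geq2$ and $k^2\leq n\leq k^3$,
$$
a_n(k)\leq\left(\frac{C\,k^4\log^3k}{n}\right)^n.
$$
\end{thm}

\noindent{\it Proof.} Fix a sketch. The {\it cell} of an arc $\alpha$ of $\pi$
is the triple consisting of its layer, the window of its tail, and the window
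of its head. Let $d(\alpha)$ be the number of arcs of $\pi$ with the same cell
as $\alpha$, and let $f(\alpha)$ be the number with the same layer and head
window, so that $1\leq d(\alpha)\leq f(\alpha)$. Let $J(\alpha)$ be the
intersection of the head window of $\alpha$ with the head interval of its
group, and put $g(\alpha)=f(\alpha)|J(\alpha)|$. All of these are determined by
the sketch and the name of $\alpha$, and $J(\alpha)$ contains the head of
$\alpha$.

Among the arcs with a given layer and head window, each point of that window
lies in at most $t$ of the sets $J(\alpha)$. So the sizes of these sets have
sum at most $tk$. Multiplying by the number of such arcs and summing over all
layers and windows, we get
\begin{equation}\label{gsum}
\sum_\alpha g(\alpha)\leq ntk,
\end{equation}
where the sum is over the arcs of $\pi$.

For each type which occurs in some permutation with our sketch, fix one
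triangle of that type in one such permutation. We call the groups of its sides
the three {\it standard groups} of the type.

Now let $\pi$ have our sketch. Write each cycle of $\pi$ as
$(x_0\,x_1\cdots x_{\ell-1})$ with $x_0$ its least point, and call the
triangles at $x_0,\dots,x_{\ell-3}$ {\it active}. (A cycle with $\ell\leq2$ has
no active triangles.) The {\it record} of $\pi$ consists of
\begin{enumerate}
\item[(i)] the lengths of the cycles, in increasing order of their least points;
\item[(ii)] the set $T$ of types of active triangles;
\item[(iii)] for each type in $T$, an index $i$ such that the name of the
$i^{\mathrm{th}}$ side of its triangle lies in the $i^{\mathrm{th}}$ standard
group, together with that name.
\end{enumerate}
Lemma 3.2 shows that (iii) can be supplied. The number of records is at most
\begin{equation}\label{records}
2^n\cdot\sum_{j\leq n}\binom{k^3}{j}\cdot(3t)^n
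\leq\left(\frac{6e\,t\,k^3}{n}\right)^n.
\end{equation}

We claim that at most $(2t^2k)^n$ permutations have a given sketch and record.
To prove this, we describe a random procedure, depending only on the sketch and
the record, which produces each such permutation with probability at least
$(2t^2k)^{-n}$. Every choice below is uniform, and the procedure stops without
output if an instruction cannot be carried out.

\medskip
{\it Phase I.} We assign to each type $\tau=(a,a',b)\in T$ a cell, which is
our guess for the cell of its first side. There are three cases, according to
which side is named in (iii).
\begin{enumerate}
\item If the first side is named, assign to $\tau$ the cell of that side.
\item If the second side $\alpha'$ is named, choose $z\in J(\alpha')$ and
store it with $\tau$. Find the group in layer $b$ of $\pi^2$ whose head
interval contains $z$, and choose a name $\alpha''$ in it. Assign to $\tau$ the
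cell $(a,u,v)$, where $u$ is the tail window of $\alpha''$ and $v$ is the tail
window of $\alpha'$.
\item If the third side $\alpha''$ is named, choose a name in layer $a'$ of
$\pi$ with the same head window as $\alpha''$. Assign to $\tau$ the cell
$(a,u,v)$, where $u$ is the tail window of $\alpha''$ and $v$ is the tail
window of the chosen name.
\end{enumerate}

{\it Phase II.} We build the cycles in the order given by (i). To build a cycle
of length $\ell$, let $x_0$ be the least point not yet used. If $\ell\geq2$,
choose a layer $a\in[k]$, choose a name $\alpha$ in the group of layer $a$
whose tail interval contains $x_0$, and choose $x_1\in J(\alpha)$. We give the
arc $(x_0,x_1)$ layer $a$.

Then, for $i=0,\dots,\ell-3$, do the following. We know $x_i$, $x_{i+1}$, and
the layer of the arc joining them, and hence its cell. Choose one of the types
$\tau=(a,a',b)$ assigned to this cell. If a point $z$ is stored with $\tau$,
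let $x_{i+2}=z$. Otherwise, choose a name $\alpha'$ in the group of layer $a'$
whose tail interval contains $x_{i+1}$, and choose $x_{i+2}\in J(\alpha')$. In
either case, give the arc $(x_{i+1},x_{i+2})$ layer $a'$.

Finally, close the cycle by sending $x_{\ell-1}$ to $x_0$. If the cycles
obtained form a permutation of $[n]$, output it.

\medskip
Fix $\pi$ with the given sketch and record. We bound from below the
probability that the procedure follows $\pi$, meaning that all cells, points,
layers, types, and names which it selects are the true ones. (In case 3 of
Phase I we ask only that the resulting cell be the true one.) Each probability
below is conditional on all earlier choices having followed $\pi$.

Consider an active triangle with first side $\alpha$ and second side $\alpha'$.
In cases 1, 2, and 3, its Phase I choices succeed with probability at least
$$
1,\qquad\frac1{t|J(\alpha')|},\qquad\frac{d(\alpha')}{f(\alpha')},
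$$
respectively. Each arc is the first side of just one triangle. So, after a
successful Phase I, at most $d(\alpha)$ types are assigned to the cell of
$\alpha$. Hence the Phase II choices for this triangle succeed with probability
at least
$$
\frac1{d(\alpha)\,t|J(\alpha')|},\qquad\frac1{d(\alpha)},\qquad
\frac1{d(\alpha)\,t|J(\alpha')|},
$$
respectively. Since $d(\alpha')\leq f(\alpha')$, in every case the product of
the two probabilities is at least
\begin{equation}\label{step}
\frac{d(\alpha')}{d(\alpha)}\cdot\frac1{t\,g(\alpha')}.
\end{equation}

Next consider a cycle of length $\ell\geq2$, and let $\alpha_i=(x_i,x_{i+1})$
for $0\leq i\leq\ell-2$. The choices which start the cycle succeed with
probability at least
$$
\frac1{kt|J(\alpha_0)|}\geq\frac{d(\alpha_0)}{k\,t\,g(\alpha_0)}.
$$
Multiply this by (\ref{step}) for each active triangle of the cycle. The
factors $d(\alpha_i)$ telescope to $d(\alpha_{\ell-2})\geq1$, so the cycle
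contributes at least
$$
\Big(k\prod_{i=0}^{\ell-2}t\,g(\alpha_i)\Big)^{-1}.
$$
This bound also holds for $\ell=1$, when no choice is made.

Taking all cycles together, the probability of producing $\pi$ is at least the
reciprocal of a product of $n$ positive numbers: one factor $k$ for each cycle,
and one factor $t\,g(\alpha)$ for each arc which does not close a cycle. By
(\ref{gsum}), these numbers have sum at most $nk+nt^2k\leq2nt^2k$. By the
inequality of arithmetic and geometric means, their product is at most
$(2t^2k)^n$. This proves the claim.

Combining the claim with (\ref{sketches}) and (\ref{records}) gives
$$
a_n(k)\leq2^{20n}\left(\frac{6e\,t\,k^3}n\right)^n(2t^2k)^n
=\left(\frac{3e\cdot2^{22}\,t^3k^4}{n}\right)^n,
$$
as required.
\Bx

Putting $n=k^3$ in Theorems 3.1 and 3.3 determines the exponent left open by
Theorem 1.3.

\begin{cor} As $k\to\infty$,
$$
a_{k^3}(k)=k^{\,k^3+O(k^3\log\log k/\log k)}.
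$$
\end{cor}

We can also include the lengths below $k^2$.

\begin{cor} For $k\geq3$ and $4\leq n\leq k^3$,
$$
\log a_n(k)=n\log\min\left(n,\frac{k^4}n\right)+O(n\log\log k).
$$
\end{cor}

\noindent{\it Proof.} For $n\geq k^2$ this follows from Theorems 3.1 and 3.3.
For $n<k^2$, let $j=\lfloor\sqrt n\rfloor$. Then $2\leq j\leq k$ and
$j^2\leq n\leq j^3$, so Theorem 3.1 gives
$n^n\geq a_n(k)\geq a_n(j)\geq(cj^4/n)^n\geq(cn/16)^n$.
\Bx

\noindent{\it Remark.} The factor $\log^3k$ in Theorem 3.3 arises because only
every $t^{\mathrm{th}}$ arc is marked. We do not know whether it can be
removed. By Theorem 2.5 there is no such factor for permutations of order
dividing three, whose number at length $k^3$ lies between $(ck)^{k^3}$ and
$(Ck)^{k^3}$.

\section*{References}
\footnotesize
\parindent=0pt
\parskip=5pt

[AE] K. Archer and S. Elizalde, Cyclic permutations realized by signed shifts,
{\it J. Comb.} {\bf 5} (2014), 1--30.

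[AG] K. Archer and C. Graves, Pattern-restricted permutations composed of only
3-cycles, {\it Discrete Math.} {\bf 345} (2022), no.~7.

[AG2] K. Archer and C. Graves, Permutations that strongly avoid 132,
arXiv:2604.25912 (2026).

[B] M. B\'ona, \underline{Combinatorics of Permutations}, second edition, CRC
Press, Boca Raton, FL, 2012.

[BD] A. Burcroff and C. Defant, Pattern-avoiding permutation powers,
{\it Discrete Math.} {\bf 343} (2020), 112017.

[BS] M. B\'ona and R. Smith, Pattern avoidance in permutations and their
squares, {\it Discrete Math.} {\bf 342} (2019), 3194--3200.

[F] J. Fox, Stanley--Wilf limits are typically exponential, arXiv:1310.8378
(2013).

[GR] I. M. Gessel and C. Reutenauer, Counting permutations with given cycle
structure and descent set, {\it J. Combin. Theory Ser. A} {\bf 64} (1993),
189--215.

[MT] A. Marcus and G. Tardos, Excluded permutation matrices and the
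Stanley--Wilf conjecture, {\it J. Combin. Theory Ser. A} {\bf 107} (2004),
153--160.

[R] A. Regev, Asymptotic values for degrees associated with strips of Young
diagrams, {\it Adv. Math.} {\bf 41} (1981), 115--136.

[S] J. Steinhardt, Permutations with ascending and descending blocks,
{\it Electron. J. Combin.} {\bf 17} (2010), R14.

\end{document}
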